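\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{dvol}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Rho}{{\sf P}}
\newcommand{\J}{{\sf J}}
\newcommand{\f}{{\frac{n}{2}}}
\newcommand{\tD}{\tilde{\Delta}}

\title[Holographic formula for $Q$-curvature]
{A short proof of the holographic formula for $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the holographic formula of Graham and Juhl for all
$Q$-curvatures from their ambient definition, by applying a single
polynomial in the Poincar\'e Laplacian to an approximate eigenfunction.
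One computation covers all dimensions and orders, including the critical
order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of the main result}

Let $(M,h)$ be a Riemannian manifold of dimension $n \ge 2$. Graham, Jenne,
Mason and Sparling \cite{GJMS} constructed conformally covariant operators
$P_{2N} = \Delta^N + \cdots$ on $M$, where $\Delta$ is the non-positive
Laplacian. They are defined for all $N \ge 1$ if $n$ is odd, and for
$2 \le 2N \le n$ if $n$ is even. When $2N \ne n$, Branson's curvature
$Q_{2N}$ \cite{B} is given by
\begin{equation}\label{Q-def}
P_{2N}(1) = (-1)^N \left(\f-N\right) Q_{2N}.
\end{equation}
The critical curvature $Q_n$ is obtained by continuation in the dimension.

A Poincar\'e-Einstein metric $g_+$ for $h$ provides two further sets of
data, whose definitions are given in Section \ref{basics}. The functions
$v_{2j}$ are the Taylor coefficients of its volume form. The differential
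operators $\T_{2j}(\mu)$ give the expansions of the eigenfunctions of
$\Delta_{g_+}$. We write $\T_{2j}^*(\mu)$ for their formal adjoints with
respect to $h$. The purpose of this note is to give a simple proof of the
following result.

\begin{thm}[Graham--Juhl \cite{GJ}, Juhl \cite{J2}]\label{main}
Let $N \ge 1$, with $2N \le n$ if $n$ is even. Then
\begin{equation}\label{holo}
4N c_N Q_{2N} = 2N v_{2N} + \sum_{j=1}^{N-1} (2N-2j)\,
\T_{2j}^*\left(\f-N\right)(v_{2N-2j}),
\end{equation}
where $c_N = (-1)^N \big(2^{2N} N!\,(N-1)!\big)^{-1}$.
\end{thm}

The critical case was proved in \cite{GJ} by applying Green's identity to
a harmonic function and the logarithmic solution of $-\Delta_{g_+} U = n$
found in \cite{FG-Q}. The general case was conjectured for even $n$ in
\cite{J1} and proved in \cite{J2}. That proof first establishes identities
between rational functions of $\mu$, the master relations. It evaluates
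them at a pole of $\T_{2N}(\mu)$, using the residue formula of Graham and
Zworski \cite{GZ} and the self-adjointness of $P_{2N}$. The critical case
requires in addition a derivative in $\mu$ and a second identity from
\cite{GJ}. Later, Juhl and {\O}rsted \cite[Section 5]{JO1} deduced the
formula from their factorization of residue families into shift operators,
and in \cite{JO2} they extended this method to singular Yamabe metrics.

The present proof needs none of these results. It starts from the ambient
definition of $Q_{2N}$, which says that $(-1)^N Q_{2N}$ is the leading
coefficient of
$$
p(L)\left(r^{\f-N}\, r\partial_r \log v\right),
$$
where $v = \sum_j v_{2j} r^{2j}$ and
\begin{equation}\label{Lp}
L = \Delta_{g_+} + \frac{n^2}{4} - N^2, \qquad
p(x) = \prod_{j=1}^{N-1} \big(x + 4j(N-j)\big).
\end{equation}
We pair this expression with an approximate solution of $Lu=0$ and move
$p(L)$ onto $u$, where it acts as the number $p(0)$. The result is
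\eqref{holo}, and the constant is accounted for by
\begin{equation}\label{p0}
p(0) = 4^{N-1} (N-1)!^2 = \frac{(-1)^N}{4N c_N}.
\end{equation}

The separate ingredients are known. Testing against an approximate
eigenfunction is the idea of \cite{GJ}. Fefferman and Graham
\cite[Section 2]{FG-J} split off the first ambient Laplacian in order to
cancel the factor $\f-N$ in \eqref{Q-def}, and a related expression for
$Q_{2N}$ in terms of $\partial_r \log v$ appears in \cite{JO1}. Case and
Yan \cite{CY} write powers of the ambient Laplacian as polynomials in
$\Delta_{g_+}$ and use the symmetry of these polynomials to prove
self-adjointness results. What we add is the observation that, on an
eigenfunction, this polynomial reduces to a scalar, and that this alone
gives Theorem \ref{main}.

Section \ref{basics} contains the definitions and proves the two
elementary facts we need. Section \ref{proof} combines them.

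\section{$Q$-curvatures and the Poincar\'e Laplacian}\label{basics}

Throughout, $N$ is fixed as in Theorem \ref{main}, and
$$
\lambda = \f - N, \qquad \theta = r\partial_r.
$$
Let
$$
g_+ = r^{-2}(dr^2 + h_r), \qquad
h_r = h + r^2 h_{(2)} + r^4 h_{(4)} + \cdots
$$
be a Poincar\'e-Einstein metric in the sense of \cite{FG}, with $h_r$
smooth and even in $r$. For odd $n$, the tensor $\Ric(g_+) + n g_+$
vanishes to infinite order, and $h$ determines every $h_{(2j)}$. For even
$n$, it is $O(r^{n-2})$ and satisfies a trace condition, and $h$ determines
$h_{(2)},\dots,h_{(n-2)}$ and $\tr_h h_{(n)}$. (For even $n$, one may also
allow a trace-free term of order $r^n \log r$ and further terms of higher
order, as in \cite{J2}. Discarding them changes none of the quantities in
\eqref{holo}.) Define $v$ and $\psi$ by
$$
\vol(h_r) = v \vol(h), \qquad v = 1 + v_2 r^2 + v_4 r^4 + \cdots,
\qquad \psi = \frac{\theta v}{v}.
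$$

Only expansions at $r=0$ matter, so we work in the spaces
$$
\E_\mu = r^\mu\, C^\infty(M)[[r^2]]
$$
of formal series. For example, $\psi \in \E_2$. Since
$\vol(g_+) = r^{-n-1} v \, dr \vol(h)$, we have
\begin{equation}\label{Lap}
\Delta_{g_+} a = r^n v^{-1}\, \theta\big(r^{-n} v\, \theta a\big)
+ r^2 \Delta_{h_r} a.
\end{equation}
Put $D_\mu = \Delta_{g_+} + \mu(n-\mu)$. It follows from \eqref{Lap} that
\begin{equation}\label{D}
D_\mu \E_\mu \subset \E_{\mu+2} \qquad \text{and} \qquad
D_\mu (r^\mu) = \mu\, r^\mu \psi.
\end{equation}
Moreover, $D_{\mu+2j} = D_\mu + 2j(n-2\mu-2j)$. In the notation \eqref{Lp},
this gives $D_\lambda = L$ and $D_{\lambda+2j} = L + 4j(N-j)$, so that
\begin{equation}\label{prod}
p(L) = D_{\lambda+2N-2} \cdots D_{\lambda+4} D_{\lambda+2}.
\end{equation}
For $N=1$, the empty product is the identity.

The operators $\T_{2j}(\mu)$ are defined by solving $D_\mu u = 0$ order by
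order with $u = \sum_j r^{\mu+2j} \T_{2j}(\mu) f$ and $\T_0(\mu) f = f$.
The $j$th step is a division by $2j(n-2\mu-2j)$. For $\mu = \lambda$ and
$0<j<N$, this number is $4j(N-j) \ne 0$. Thus the differential operators
$\T_{2j}(\lambda)$ with $j<N$ are well defined, and
\begin{equation}\label{u}
u = \sum_{j=0}^{N-1} r^{\lambda+2j}\, \T_{2j}(\lambda) f
\quad \text{satisfies} \quad Lu \in \E_{\lambda+2N}.
\end{equation}

Next, let $\tD$ be the Laplacian of the ambient metric
$$
\tilde g = 2\rho\, dt^2 + 2t\, dt\, d\rho + t^2 h_r, \qquad \rho = -r^2/2.
$$
By definition \cite{GJMS}, $P_{2N} f$ is the restriction of
$\tD^N(t^{-\lambda} f)$ to $\{\rho=0,\, t=1\}$. Therefore
\begin{equation}\label{Q-amb}
(-1)^N Q_{2N} =
\begin{cases}
\lambda^{-1}\, \tD^N (t^{-\lambda}) \big|_{\rho=0,\,t=1}
& \text{if } \lambda \ne 0, \\[1mm]
- \tD^N (\log t) \big|_{\rho=0,\,t=1} & \text{if } \lambda = 0.
\end{cases}
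\end{equation}
The first line is \eqref{Q-def}. The second line is the ambient form of
the definition of the critical $Q$-curvature, due to Fefferman and Hirachi
\cite{FH}; see \cite[Section 2]{FG-J} for the present normalization. We use
no other property of $Q_{2N}$.

\begin{prop}\label{leading}
$p(L)(r^\lambda \psi) \equiv (-1)^N Q_{2N}\, r^{\lambda+2N}$ modulo
$\E_{\lambda+2N+2}$.
\end{prop}

\begin{proof}
Since $r^\lambda \psi \in \E_{\lambda+2}$, the left-hand side lies in
$\E_{\lambda+2N}$ by \eqref{D} and \eqref{prod}. It remains to find its
leading coefficient.

For $\rho<0$, the substitution $s = rt$ gives $\tilde g = -ds^2 + s^2 g_+$.
Hence $\tD = s^{-2}(\Delta_{g_+} - (s\partial_s)^2 - n s\partial_s)$, and
\begin{equation}\label{cone}
\tD(s^{-\mu} a) = s^{-\mu-2} D_\mu a
\end{equation}
for functions $a$ of $(r,x)$. Taking $a = r^\mu$ and using \eqref{D}, we
find
$$
\tD(t^{-\mu}) = \mu\, s^{-\mu-2} r^\mu \psi, \qquad
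-\tD(\log t) = s^{-2} \psi.
$$
Here the second identity is the derivative of the first at $\mu=0$. So in
both cases of \eqref{Q-amb}, $(-1)^N Q_{2N}$ is the restriction to
$\{\rho=0,\, t=1\}$ of
$$
\tD^{N-1}\big(s^{-\lambda-2} r^\lambda \psi\big)
= s^{-\lambda-2N}\, p(L)(r^\lambda \psi),
$$
where we used \eqref{cone} and \eqref{prod}. Since $s=r$ at $t=1$, this is
the assertion.
\end{proof}

Let $a, b \in \E_\lambda$, and suppose that the coefficients of $a$ have
compact support. As $2\lambda - n = -2N$, the product $r^{-n} abv$ is a
Laurent series in $r^2$. We define
$$
\langle a,b \rangle = \text{the constant term of } \int_M r^{-n} a b\, v
\vol(h).
$$
If $a = r^\lambda a_0 + \cdots$ and $b = r^{\lambda+2N} b_0 + \cdots$, or
the other way around, then
\begin{equation}\label{pair}
\langle a,b \rangle = \int_M a_0 b_0 \vol(h).
\end{equation}

\begin{prop}\label{sym}
$\langle a, Lb \rangle = \langle La, b \rangle$.
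\end{prop}

\begin{proof}
By \eqref{Lap},
$$
r^{-n} v\, (a Lb - b La) = \theta\big(r^{-n} v\, (a\theta b - b\theta a)\big)
+ r^{2-n} v\, (a \Delta_{h_r} b - b \Delta_{h_r} a).
$$
The first summand has no constant term, because $\theta r^k = k r^k$. The
second has integral zero over $M$, because $\Delta_{h_r}$ is symmetric with
respect to $v \vol(h) = \vol(h_r)$.
\end{proof}

\section{Proof of the holographic formulas}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f \in C_0^\infty(M)$, and let $u$ be as in \eqref{u}. Since $L$
preserves $\E_{\lambda+2N}$, we have
$p(L)u - p(0)u \in \E_{\lambda+2N}$. By \eqref{pair}, this difference pairs
to zero with $r^\lambda \psi \in \E_{\lambda+2}$. Now Proposition
\ref{leading}, \eqref{pair} and Proposition \ref{sym} give
$$
(-1)^N \int_M f Q_{2N} \vol(h)
= \langle u, p(L)(r^\lambda \psi) \rangle
= \langle p(L) u, r^\lambda \psi \rangle
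= p(0)\, \langle u, r^\lambda \psi \rangle.
$$
Since $v\psi = \theta v = \sum_{k \ge 1} 2k\, v_{2k} r^{2k}$, the last
pairing is
$$
\langle u, r^\lambda \psi \rangle = \sum_{j=0}^{N-1} (2N-2j) \int_M
v_{2N-2j}\, \T_{2j}(\lambda)(f) \vol(h).
$$
As $f$ is arbitrary, taking adjoints and inserting \eqref{p0} yields
\eqref{holo}.
\end{proof}

We conclude with two remarks and an example.

\begin{rem}
The critical order needs no separate argument because the factor $\f-N$ is
cancelled at the outset, in the identity
$L(r^\lambda) = \lambda r^\lambda \psi$. After that, the only divisions are
by the numbers $4j(N-j)$ with $0<j<N$, which do not involve $n$. The
operator $\T_{2N}(\mu)$, which has a pole at $\mu=\lambda$, never occurs.
\end{rem}

\begin{rem}
The Einstein condition serves only to identify the right-hand side of
\eqref{Q-amb} with Branson's curvature. If \eqref{Q-amb} is taken as the
definition of $Q_{2N}$, the proof applies to every smooth even family $h_r$,
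of any signature, and to every $N \ge 1$.
\end{rem}

\begin{ex}
Let $N=2$ and $n \ge 3$. Write $\Rho$ for the Schouten tensor of $h$ and
$\J$ for its trace. Then $v_2 = -\frac12 \J$ and
$v_4 = \frac18(\J^2 - |\Rho|^2)$ (see \cite{GJ}), so that
$\psi = -\J r^2 - \frac12 |\Rho|^2 r^4 + \cdots$. Here $p(L) = L+4$, and
Proposition \ref{leading} together with \eqref{Lap} gives
$$
Q_4 = \f \J^2 - 2|\Rho|^2 - \Delta \J.
$$
On the other hand, $\T_2(\lambda) = \frac14(\Delta - \lambda \J)$ for
$\lambda = \f-2$. Thus
$$
p(0) \big(4v_4 + 2\T_2^*(\lambda)(v_2)\big)
= 2\J^2 - 2|\Rho|^2 - \Delta \J + \left(\f-2\right) \J^2 = Q_4,
$$
in agreement with \eqref{holo}.
\end{ex}

\end{document}
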